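\documentclass[a4paper,11pt]{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Notation}[Proposition]{Notation}
\newtheorem{Text}[Proposition]{}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand\Mod{\mathbf{Mod}}
\newcommand\fgmod{\mathbf{mod}}
\newcommand\Ext{\mathrm{Ext}^1}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\cf{\mathrm{cf}}
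\newcommand\hgt{\mathrm{ht}}
\newcommand\dom{\mathrm{dom}}
\newcommand\id{\mathrm{id}}
\newcommand\res{{\upharpoonright}}

\begin{document}

\title{Object ideals and incomplete cotorsion pairs of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:}
Fu, Guil Asensio, Herzog and Torrecillas asked whether a cotorsion pair must be complete when the ideals
generated by its two classes form a complete ideal cotorsion pair. The known counterexamples live in non-abelian
exact categories. We settle the question for categories of modules. For finitely generated modules over a noetherian
algebra, the answer is negative. For categories of all modules, it is independent of ZFC, relative to a Woodin
cardinal. In particular, it is consistent with ZFC + GCH that a finitely generated right noetherian algebra carries a
cotorsion pair whose left class is precovering, whose right class is preenveloping, and which is not complete.

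\tableofcontents

\section{Introduction}\label{SecIntro}

A module can be approximated by objects or by morphisms. In the first case one uses a cotorsion pair, that is, two
classes of objects which are orthogonal to each other with respect to $\Ext$ \cite{Salce}. In the second case one uses
an ideal cotorsion pair, where two ideals of morphisms take the place of the two classes \cite{FGHT}. In both settings
a pair is called complete when it provides special approximations for every object. The two theories are linked by
the object ideals, which consist of the morphisms factoring through a given class of objects.

Fu, Guil Asensio, Herzog and Torrecillas proved that the object ideals of a complete cotorsion pair form a complete
ideal cotorsion pair, and they asked for the converse \cite[Theorem 28 and Question 29]{FGHT}. Positive answers are
known when minimal approximations or Krull--Schmidt decompositions are available \cite{SWZ,STWZ,ZZ}. Three
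counterexamples have appeared recently. The one of Wang, Wang and Zhu \cite{WWZ} lives in an exact category which is
not weakly idempotent complete. The category of Ren and Wang \cite{RW} is weakly idempotent complete, and the one of
He and Zhang \cite{HZ} is idempotent complete. None of these categories is abelian. Each of them is cut out of a larger
category so as to leave out the objects that a special approximation would require.

This leaves open the classical setting of approximation theory, the category of all modules over a ring. There
nothing can be left out, and every cotorsion pair generated by a set is complete \cite{ET}. The mere existence of
incomplete cotorsion pairs is already a matter of set theory: for abelian groups it is consistent by Eklof and Shelah
\cite{ES03}, and its negation is consistent relative to Vop\v{e}nka's principle by Cox \cite{Cox}. The example of
\cite{ES03} says nothing about our question, because its left class is not precovering. What we need is a pair for
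which every module has approximations on both sides, although special ones fail to exist.

We obtain such a pair in two stages. The first one is elementary. We build a triangular matrix ring over $k[t]$ whose
modules have two ranks, and a cotorsion pair defined by conditions at the two points $t=0$ and $t=1.$ The conditions at
either point can always be met, and the identity $1=(1-t)+t$ adds up the two partial solutions. Since morphisms can be
added, this is enough for the ideals. A non-zero module lying in both classes, however, must meet all the conditions at
once, and we arrange that each of its two ranks would then exceed the other. Numerical obstructions also drive the
examples in \cite{WWZ,RW}, but ours has to work for infinite ranks as well. So the second stage is to find a complete
cotorsion pair in which the special preenvelopes of a free module of rank $\kappa$ have dimension greater than $\kappa,$
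for every cardinal $\kappa \geq 1.$ For finite ranks this is trivial, and we get in ZFC a counterexample in an abelian
category. For all ranks together we use uniformization of ladder systems at the successor of every singular cardinal.

Here is how the material is arranged. Section \ref{SecIdeals} fixes the terminology and gives a criterion for the
completeness of a pair of object ideals. Section \ref{SecGlue} contains the construction over $k[t]$ and the counterexample
for finitely generated modules (Corollary \ref{CorFinite}). In Section \ref{SecLadder} we state a combinatorial principle
(U), and in Section \ref{SecTele} we turn ladder systems into modules. The counterexample for all modules is deduced
from (U) in Section \ref{SecExist} (Corollary \ref{CorMain}), and (U) is proved to be consistent in Section \ref{SecForcing}.
Section \ref{SecPositive} shows that the ring cannot be hereditary and, granting a Woodin cardinal, that some hypothesis
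beyond ZFC is needed. The independence result is assembled in Section \ref{SecPicture}.

\section{Cotorsion pairs and object ideals}\label{SecIdeals}

Modules are right modules. In this section we work either in the category $\Mod(R)$ of all modules over a ring $R$ or,
for $R$ right noetherian, in the category $\fgmod(R)$ of finitely generated ones. For objects we follow \cite{GT},
and for ideals \cite{FGHT}.

\begin{Definition}\label{DefPair}{\rm
For a class $\cG$ of objects, $\cG^{\perp}$ and ${}^{\perp}\cG$ are its right and left orthogonal classes with respect to $\Ext.$
\begin{enumerate}
\item A {\it cotorsion pair} is a pair $(\cF,\cC)$ such that $\cF={}^{\perp}\cC$ and $\cC=\cF^{\perp}.$ It is {\it generated} by
$\cG$ if $\cC=\cG^{\perp}.$
\item It is {\it complete} if every object $X$ fits into exact sequences
$$0 \to X \to C \to F \to 0 \;\;\mbox{ and }\;\; 0 \to C' \to F' \to X \to 0$$
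with $F,F' \in \cF$ and $C,C' \in \cC.$ They are called a {\it special preenvelope} and a {\it special precover} of $X.$
\item A class $\cF$ is {\it precovering} if for every $X$ there is a morphism $F \to X,$ with $F \in \cF,$ through which all
morphisms from objects of $\cF$ to $X$ factor. {\it Preenveloping} classes are defined dually.
\end{enumerate}
}\end{Definition}

\begin{Definition}\label{DefIdealPair}{\rm
An {\it ideal} is an additive subbifunctor of $\Hom.$ A morphism $i \colon X' \to X$ is left orthogonal to $j \colon Y \to Y'$ if
$\Ext(i,j) \colon \Ext(X,Y) \to \Ext(X',Y')$ is zero. This defines $\cI^{\perp}$ and ${}^{\perp}\cJ$ for ideals $\cI$ and $\cJ.$
\begin{enumerate}
\item An {\it ideal cotorsion pair} is a pair of ideals $(\cI,\cJ)$ such that $\cI={}^{\perp}\cJ$ and $\cJ=\cI^{\perp}.$
\item A {\it special $\cI$-precover} of $X$ is an exact sequence $0 \to Y \to G \to X \to 0,$ with $G \to X$ in $\cI,$ which is the
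pushout of a short exact sequence along a morphism in $\cI^{\perp}.$ {\it Special $\cJ$-preenvelopes} are defined dually.
\item An ideal cotorsion pair is {\it complete} if every object has a special $\cI$-precover and a special $\cJ$-preenvelope.
\end{enumerate}
}\end{Definition}

\begin{Text}\label{TextQuestion}{\rm
For a class $\cF$ closed under finite direct sums, the {\it object ideal} $\langle \cF \rangle$ consists of the morphisms which
factor through an object of $\cF.$ We call a cotorsion pair $(\cF,\cC)$ {\it ideally complete} if
$(\langle \cF \rangle,\langle \cC \rangle)$ is a complete ideal cotorsion pair. In this case $\cF$ is precovering, because every
morphism in $\cI$ with codomain $X$ factors through a special $\cI$-precover of $X.$ Dually, $\cC$ is preenveloping.
Question 29 in \cite{FGHT} asks whether every ideally complete cotorsion pair is complete.
}\end{Text}

\begin{Lemma}\label{LemmaCriterion}
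Let $\cF$ and $\cC$ be classes closed under finite direct sums and direct summands. Assume that
\begin{enumerate}
\item $\cF$ contains the projective objects and is closed under extensions,
\item $\Ext(F,C)=0$ for all $F \in \cF$ and $C \in \cC,$
\item every object $X$ has a monomorphism $j_X \colon X \to G_X$ in $\langle \cC \rangle$ with cokernel in $\cF.$
\end{enumerate}
Then $(\cF,\cC)$ is an ideally complete cotorsion pair.
\end{Lemma}

\begin{proof}
By condition 2, $\langle \cC \rangle \subseteq \langle \cF \rangle^{\perp}.$ A morphism in $\langle \cF \rangle^{\perp}$ with
domain $X$ extends along $j_X,$ so that equality holds. The exact sequence determined by $j_X$ is its own pullback along the
identity of an object of $\cF.$ Hence it is a special $\langle \cC \rangle$-preenvelope.

Take now an exact sequence $0 \to \Omega \to P \to X \to 0$ with $P$ projective, and let
$0 \to G_{\Omega} \to F \to X \to 0$ be its pushout along $j_{\Omega}.$ The object $F$ contains $P,$ with quotient the cokernel of
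$j_{\Omega}.$ Thus $F \in \cF$ and we have a special $\langle \cF \rangle$-precover. Its pullback along any morphism
$X' \to X$ in ${}^{\perp}\langle \cC \rangle$ splits, so that such a morphism factors through $F.$ This gives
${}^{\perp}\langle \cC \rangle=\langle \cF \rangle.$ Applying the two equalities to identity morphisms, we get $\cC=\cF^{\perp}$ and
$\cF={}^{\perp}\cC.$
\end{proof}

\begin{Text}\label{TextFacts}{\rm
A module is {\it filtered} by a class $\cG$ if it is the union of a continuous well-ordered chain of submodules, starting from $0,$
whose successive quotients are isomorphic to members of $\cG.$ We will use the following standard results in $\Mod(R),$ where
$(\cF,\cC)$ is a cotorsion pair.
\begin{enumerate}
\item (Salce, \cite[5.20]{GT}) If every module has a special preenvelope, or if every module has a special precover, then
$(\cF,\cC)$ is complete.
\item (Eklof, \cite[6.2]{GT}) A module filtered by $\cF$ is in $\cF.$
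\item (Lukas, \cite[6.37]{GT}) The limit of a continuous well-ordered inverse system which starts from $0,$ and whose successor maps
are epimorphisms with kernel in $\cC,$ is in $\cC.$
\item (Eklof and Trlifaj, \cite{ET}, \cite[6.11]{GT}) If $\cG$ is a set, every module $X$ embeds into some $B \in \cG^{\perp}$ with $B/X$
filtered by $\cG.$ If $\sigma$ is an infinite bound for the cardinalities of $R,$ of $X$ and of the members of $\cG,$ one can take
$|B| \leq 2^{\sigma}.$ (The construction has $\sigma^+$ steps, each of which adds at most $2^{\sigma}$ elements.)
\item (Hill, \cite[7.10]{GT}) Let $R$ be countable and let $\lambda$ be regular and uncountable. If a module $M$ with $|M| \leq \lambda$ is
filtered by modules in $\cF$ of cardinality $<\lambda,$ then $M$ is the union of a continuous chain $(M_{\beta})_{\beta<\lambda}$ with
$|M_{\beta}|<\lambda$ and $M/M_{\beta} \in \cF.$
\end{enumerate}
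}\end{Text}

\section{Gluing at two points}\label{SecGlue}

In this section we reduce the construction of a counterexample to a growth property of special preenvelopes. Fix a field $k$ and a
$k$-algebra $\Lambda.$

\begin{Definition}\label{DefExp}{\rm
A cotorsion pair $(\cA,\cB)$ in $\Mod(\Lambda)$ is {\it expansive at} a cardinal $\kappa$ if $\dim_k B>\kappa$ for every exact sequence
$$0 \to \Lambda^{(\kappa)} \to B \to A \to 0 \;\;\mbox{ with } A \in \cA \mbox{ and } B \in \cB.$$
It is {\it expansive} if it is expansive at every $\kappa \geq 1.$
}\end{Definition}

\begin{Text}\label{TextRing}{\rm
Put $Z=k[t].$ For $i \in \{0,1\},$ let $\Lambda_i$ be $\Lambda$ seen as a $Z$-$\Lambda$-bimodule on which $t$ acts as the scalar $i.$ Consider
the ring
$$R(\Lambda)=\begin{pmatrix} Z & 0 & \Lambda_0 & \Lambda_1 \\ 0 & Z & \Lambda_0 & \Lambda_1 \\ 0 & 0 & \Lambda & 0 \\ 0 & 0 & 0 & \Lambda \end{pmatrix}$$
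A module $X$ over $R(\Lambda)$ is the same thing as a diagram
$$\xymatrix{H_0 \ar[d]_{u_0} \ar[rrd]^<<<<<{v_1} & & H_1 \ar[d]^{u_1} \ar[lld]_<<<<<{v_0} \\ M_0 & & M_1}$$
where $H_i$ is a $Z$-module, $M_i$ is a $\Lambda$-module on which $t$ acts as $i,$ and the four maps are $Z$-linear. When needed, we write
$H_i^X, u_i^X$ and so on. We denote by $u_i^{\sharp} \colon H_i \otimes_Z \Lambda_i \to M_i$ the $\Lambda$-linear map induced by $u_i.$
Multiplication by an element of $Z$ is an endomorphism of $X$ which commutes with all morphisms. We put
$$e_0=1-t \;\;\mbox{ and }\;\; e_1=t.$$
Thus $e_0+e_1=1,$ and $e_i$ acts as $1$ on $M_i$ and as $0$ on $M_{1-i}.$
}\end{Text}

\begin{Remark}\label{RemRing}{\rm
If $\Lambda$ is right noetherian, or finitely generated as an algebra, so is $R(\Lambda).$ If $\Lambda$ is finite dimensional, then $R(\Lambda)$ is a
module-finite $Z$-algebra. If $\Lambda$ is right hereditary, then $R(\Lambda)$ has right global dimension at most two. Indeed, in a submodule
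$X$ of a projective module the $H_i$ are free and the $M_i$ are projective. Hence $X$ is a quotient of the projective module with components
$H_i$ and $M_i \oplus ((H_0 \oplus H_1) \otimes_Z \Lambda_i).$ The kernel has components $0$ and $(H_0 \oplus H_1) \otimes_Z \Lambda_i,$ so it is projective.
}\end{Remark}

\begin{Notation}\label{NotFC}{\rm
Given a complete cotorsion pair $(\cA,\cB)$ in $\Mod(\Lambda),$ we define two classes of $R(\Lambda)$-modules:
\begin{enumerate}
\item[-] $X \in \cF$ if, for $i=0,1,$ the module $H_i$ is free and $u_i^{\sharp}$ is injective with cokernel in $\cA,$
\item[-] $X \in \cC$ if, for $i=0,1,$ the module $M_i$ is in $\cB$ and $v_i \colon H_{1-i} \to M_i$ is surjective.
\end{enumerate}
If the second condition holds for a given $i,$ we say that $X$ is {\it good at} $i.$ Both classes are closed under finite direct sums and direct
summands. The class $\cF$ contains the free modules and, by the snake lemma, it is closed under extensions.
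}\end{Notation}

\begin{Lemma}\label{LemmaOrth}
If $X \in \cF$ and $Y \in \cC,$ then $\Ext(X,Y)=0.$
\end{Lemma}

\begin{proof}
Consider an exact sequence $0 \to Y \to W \to X \to 0$ and choose $Z$-linear sections $s_i \colon H_i^X \to H_i^W.$ Since $M_i^X \in \cA$ and
$M_i^Y \in \cB,$ there are also $\Lambda$-linear sections $m_i \colon M_i^X \to M_i^W.$ The difference $u_i^W \cdot s_i-m_i \cdot u_i^X$ induces a map
$H_i^X \otimes_Z \Lambda_i \to M_i^Y.$ This map extends to $M_i^X,$ because the cokernel of $u_i^{\sharp}$ is in $\cA.$ Adding the extension to $m_i,$ we
may assume that
$$u_i^W \cdot s_i=m_i \cdot u_i^X \;\;\;\;\; (i=0,1).$$
The map $m_i \cdot v_i^X-v_i^W \cdot s_{1-i}$ takes its values in $M_i^Y.$ As $H_{1-i}^X$ is free and $v_i^Y$ is surjective, it can be written as
$v_i^Y \cdot d_i$ for some $d_i \colon H_{1-i}^X \to H_{1-i}^Y.$ Replace $s_{1-i}$ by $s_{1-i}+e_id_i,$ for both values of $i.$ Since $e_i$ kills $M_{1-i}^W,$ the
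displayed equations still hold. Since $e_i$ acts as $1$ on $M_i^W,$ we now have $v_i^W \cdot s_{1-i}=m_i \cdot v_i^X$ too. Therefore $(s_0,s_1,m_0,m_1)$ splits
the sequence.
\end{proof}

\begin{Lemma}\label{LemmaApprox}
Every $R(\Lambda)$-module $X$ has a monomorphism $X \to G$ in $\langle \cC \rangle$ with cokernel in $\cF.$
\end{Lemma}

\begin{proof}
First, fix $i.$ Choose a special preenvelope $0 \to M_i \to B \to A \to 0$ and a $Z$-linear surjection $\pi \colon H \to B$ with $H$ free. Enlarge $X$ by
replacing
$$M_i \mbox{ by } B, \;\;\;\; H_{1-i} \mbox{ by } H_{1-i} \oplus H, \;\;\;\; M_{1-i} \mbox{ by } M_{1-i} \oplus (H \otimes_Z \Lambda_{1-i}).$$
On the new summand $H,$ let $v_i$ be $\pi$ and let $u_{1-i}$ be the canonical map. The enlarged module is good at $i,$ and its quotient by $X$ is in $\cF.$
Doing this for $i=0$ and then for $i=1,$ we get monomorphisms
$$\xymatrix{X \ar[r]^-{a} & X_0 \ar[r]^-{b} & X_1}$$
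such that $X_i$ is good at $i$ and the cokernel of $b \cdot a$ is in $\cF.$

Second, the component $M_{1-i}$ of $X_i$ is a submodule, and the quotient $C_i$ of $X_i$ by this submodule is good at both points. Multiplication by $e_i$
on $X_i$ kills $M_{1-i},$ so it factors through $C_i.$ It follows that
$$b \cdot a=b \cdot (e_0\,\id_{X_0}) \cdot a+(e_1\,\id_{X_1}) \cdot b \cdot a$$
factors through $C_0 \oplus C_1 \in \cC.$
\end{proof}

\begin{Proposition}\label{PropGlue}
Let $(\cA,\cB)$ be a complete cotorsion pair in $\Mod(\Lambda).$
\begin{enumerate}
\item The pair $(\cF,\cC)$ of \ref{NotFC} is an ideally complete cotorsion pair in $\Mod(R(\Lambda)).$
\item If $(\cA,\cB)$ is expansive, then $\cF \cap \cC=\{0\}$ and $(\cF,\cC)$ is not complete.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Combine Lemmas \ref{LemmaCriterion}, \ref{LemmaOrth} and \ref{LemmaApprox}. \\
2. Let $X \in \cF \cap \cC$ and let $\kappa_i$ be the rank of $H_i.$ Since $v_i$ is surjective and $t$ acts on $M_i$ as a scalar, $\dim_k M_i \leq \kappa_{1-i}.$ On the
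other hand, $u_i^{\sharp}$ gives a special preenvelope of $\Lambda^{(\kappa_i)}.$ So $\kappa_i \neq 0$ implies
$$\kappa_i<\dim_k M_i \leq \kappa_{1-i}.$$
But then $\kappa_{1-i} \neq 0$ and, for the same reason, $\kappa_{1-i}<\kappa_i.$ Hence $\kappa_0=\kappa_1=0$ and $X=0.$ The middle term of a special preenvelope
of $R(\Lambda)$ would be a non-zero module in $\cF \cap \cC,$ so there is no such preenvelope.
\end{proof}

For finite ranks no set theory is needed, and we already have a counterexample in an abelian category.

\begin{Corollary}\label{CorFinite}
Let $R$ be the module-finite $k[t]$-algebra $R(k \times k).$ In $\fgmod(R)$ there is an ideally complete cotorsion pair which is not complete.
\end{Corollary}

\begin{proof}
Take for $\cA$ and $\cB$ the class of all modules over $\Lambda=k \times k,$ and restrict $\cF$ and $\cC$ to $\fgmod(R).$ In Lemma \ref{LemmaApprox} we can choose
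$B=M_i$ and $H$ of finite rank, so that Lemma \ref{LemmaCriterion} applies in $\fgmod(R).$ The proof of Proposition \ref{PropGlue}.2 now involves only finite
ranks $\kappa \geq 1,$ and for them $\dim_k \Lambda^{(\kappa)}=2\kappa>\kappa.$
\end{proof}

\section{Ladder systems}\label{SecLadder}

We now prepare the combinatorics needed for infinite ranks. A general reference is \cite{EM}. It is convenient to make stationarity and non-reflection part of
the definition of a ladder system.

\begin{Definition}\label{DefLadder}{\rm
Let $\theta<\lambda$ be infinite regular cardinals.
\begin{enumerate}
\item A set of ordinals $E$ {\it reflects} at $\beta$ if $\cf(\beta)>\omega$ and $E \cap \beta$ is stationary in $\beta.$
\item A {\it $\theta$-ladder system} $\eta$ {\it on} $\lambda$ is given by a stationary set $E \subseteq \lambda$ of ordinals of cofinality $\theta,$ which reflects at no
$\beta<\lambda,$ and by strictly increasing cofinal maps $\eta_{\xi} \colon \theta \to \xi$ for $\xi \in E.$ A {\it tail} of $\eta_{\xi}$ is a set
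$\{\eta_{\xi}(i) \mid i_0 \leq i<\theta\}$ with $i_0<\theta.$
\item The system has {\it $\rho$-uniformization} if, for every $c \colon E \to \rho,$ there is $f \colon \lambda \to \rho$ which, for each $\xi \in E,$ has the constant value
$c(\xi)$ on a tail of $\eta_{\xi}.$
\end{enumerate}
}\end{Definition}

The next lemma is well known.

\begin{Lemma}\label{LemmaTails}
Let $E \subseteq \beta+1$ be a set of ordinals of cofinality $\theta$ which reflects at no ordinal $\leq \beta,$ and let $\eta_{\xi} \colon \theta \to \xi,$ for $\xi \in E,$ be strictly
increasing and cofinal. Then the $\eta_{\xi}$ have pairwise disjoint tails.
\end{Lemma}

\begin{proof}
By induction on $\beta,$ the only non-trivial case being that of a limit ordinal. Choose a continuous increasing sequence $(\beta_j),$ cofinal in $\beta,$ which starts from $0$
and misses $E.$ By induction, the ladders with $\beta_j<\xi<\beta_{j+1}$ have pairwise disjoint tails, and we shorten them so that they lie above $\beta_j.$ If $\beta \in E,$ then
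$\eta_{\beta}$ has fewer than $\theta$ points below any $\xi \in E \cap \beta.$ These points are bounded in $\xi,$ so we can shorten the tail of $\eta_{\xi}$ once more to avoid them.
\end{proof}

\begin{Definition}\label{DefU}{\rm
The principle (U) is the conjunction of the following statements:
\begin{enumerate}
\item[1)] GCH holds and there are no inaccessible cardinals.
\item[2)] For all infinite regular $\theta<\lambda,$ there is a $\theta$-ladder system on $\lambda.$
\item[3)] For every singular cardinal $\delta,$ there is a $\cf(\delta)$-ladder system on $\delta^+$ which has $\rho$-uniformization for all $\rho<\delta.$
\end{enumerate}
}\end{Definition}

\begin{Text}\label{TextDiamond}{\rm
We write $\delta_{\alpha}=\aleph_{\omega\alpha}.$ Under (U) the cardinals $\delta_{\alpha}$ with $\alpha \geq 1$ are precisely the singular cardinals, and they are strong limits.
We will also need Shelah's theorem \cite{Sh10}: if $\nu$ is uncountable and $2^{\nu}=\nu^+,$ then $\diamondsuit(E)$ holds for every stationary $E \subseteq \nu^+$ consisting of
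ordinals of cofinality different from $\cf(\nu).$
}\end{Text}

\section{Telescopes}\label{SecTele}

In this section and in the next one, $k$ is a countable field and, unless otherwise stated, modules are over $D=k[x].$ Since $D$ is a principal ideal domain, the left class of a
cotorsion pair is closed under submodules. The construction below is a version of the usual construction of almost free modules from ladder systems (see \cite{EM,ES91}),
put in a form which can be iterated.

\begin{Definition}\label{DefTele}{\rm
Let $\theta$ be an infinite regular cardinal. A {\it $\theta$-telescope} is a module $N=L/K,$ where $L$ is free of rank at most $\theta,$ together with a decomposition
$K=\bigoplus_{i<\theta}K_i$ having the following property: any morphism $K \to Y$ which vanishes on $K_i$ for all sufficiently large $i$ extends to $L.$
}\end{Definition}

\begin{Example}\label{ExTele}{\rm
Let $L$ be free on $z_0,z_1,\ldots$ and put $K_n=D(z_n-xz_{n+1}).$ A morphism $K \to Y$ vanishing on $K_n$ for $n \geq m$ is extended by sending $z_n$ to $0$ for $n \geq m$
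and then defining the images of $z_{m-1},\ldots,z_0$ in turn. So the non-free module $k[x,x^{-1}]$ is an $\omega$-telescope.
}\end{Example}

\begin{Text}\label{TextStep}{\rm
Let $N=L/K$ be a $\theta$-telescope and let $\eta$ be a $\theta$-ladder system on $\lambda,$ with stationary set $E.$ Put $Q=\bigoplus_{\alpha<\lambda}Q_{\alpha},$ where each
$Q_{\alpha}$ is a copy of $K,$ and $Q_{<\beta}=\bigoplus_{\alpha<\beta}Q_{\alpha}.$ For $\xi \in E,$ let $\tau_{\xi} \colon K \to Q_{<\xi}$ send $K_i$ identically into the copy
$Q_{\eta_{\xi}(i)},$ and let $L_{\xi}$ be a copy of $L.$ We define
$$L'=Q \oplus \bigoplus_{\xi \in E}L_{\xi}, \;\;\;\; K'_{\xi}=\{(\tau_{\xi}(y),y) \mid y \in K\} \subseteq Q \oplus L_{\xi}, \;\;\;\; K'=\bigoplus_{\xi<\lambda}K'_{\xi},$$
with $K'_{\xi}=0$ for $\xi \notin E,$ and we put $N[\eta]=L'/K'.$ There is an exact sequence
$$0 \to Q \to N[\eta] \to N^{(E)} \to 0.$$
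A morphism $K' \to Y$ amounts to a family $(\varphi_{\xi} \colon K \to Y)_{\xi \in E}.$ It extends to $L'$ if and only if
\begin{enumerate}
\item[$(\ast)$] there is $g \colon Q \to Y$ such that $\varphi_{\xi}-g \cdot \tau_{\xi}$ extends to $L$ for every $\xi \in E.$
\end{enumerate}
This notation remains in force until the end of the section.
}\end{Text}

\begin{Lemma}\label{LemmaStep}
The module $N[\eta]$ has the following properties.
\begin{enumerate}
\item It is a $\lambda$-telescope, and its submodules of cardinality $<\lambda$ are free.
\item If $\Ext(N,Y)=0,$ or if $\eta$ has $|Y|^{\theta}$-uniformization, then $\Ext(N[\eta],Y)=0.$
\item Let $(\cA,\cB)$ be a cotorsion pair. If $N[\eta]$ is filtered by modules in $\cA$ of cardinality $<\lambda,$ then $N \in \cA.$
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Assume that $\varphi_{\xi}=0$ for $\xi>\beta.$ By Lemma \ref{LemmaTails}, choose disjoint tails of the ladders with $\xi \leq \beta.$ Define $g$ on $Q_{\alpha}$ to be $\varphi_{\xi}$ if
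$\alpha$ lies in the chosen tail of $\eta_{\xi},$ and zero if $\alpha$ lies in no chosen tail. For every $\xi \in E,$ the map $\varphi_{\xi}-g \cdot \tau_{\xi}$ vanishes on $K_i$ for large $i.$ So
$(\ast)$ holds, and $N[\eta]$ is a $\lambda$-telescope.

Put $L'_{<\beta}=Q_{<\beta} \oplus \bigoplus_{\xi \in E \cap \beta}L_{\xi},$ and let $N_{<\beta}$ be its image in $N[\eta].$ The $N_{<\beta}$ form a continuous chain of submodules of
cardinality $<\lambda,$ with union $N[\eta].$ We have $K' \cap L'_{<\beta}=\bigoplus_{\xi<\beta}K'_{\xi},$ and the projection of $K'$ onto this summand extends to $L'$ by what we have
just proved. Hence $N_{<\beta}$ is free. Every submodule of cardinality $<\lambda$ is contained in some $N_{<\beta}.$ \\
2. In the first case, use the exact sequence of \ref{TextStep}. In the second case, $|\Hom(K,Y)| \leq |Y|^{\theta},$ so there is $f \colon \lambda \to \Hom(K,Y)$ with value $\varphi_{\xi}$ on a
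tail of $\eta_{\xi},$ for each $\xi \in E.$ The map $g$ given by $f(\alpha)$ on $Q_{\alpha}$ satisfies $(\ast).$ \\
3. The chain provided by \ref{TextFacts}.5 agrees with the chain $(N_{<\beta})$ on a club. So $N[\eta]/N_{<\xi} \in \cA$ for some $\xi \in E.$ The kernel of the map
$L_{\xi} \to N[\eta]/N_{<\xi}$ is $K,$ and therefore $N$ is a submodule of a module in $\cA.$
\end{proof}

The first point of the next lemma is Shelah's diamond argument for Whitehead groups (see \cite{EM}). The second one is a counting variant of an argument of Eklof and
Fuchs \cite{EF}.

\begin{Lemma}\label{LemmaNonzero}
We have $\Ext(N[\eta],Y) \neq 0$ in each of the following cases:
\begin{enumerate}
\item $\diamondsuit(E)$ holds, $|Y| \leq \lambda$ and $\Ext(N,Y) \neq 0,$
\item $|Y| \leq \kappa \leq |\Ext(N,Y)|,$ where $\kappa>\lambda$ is a strong limit cardinal of cofinality $\lambda.$
\end{enumerate}
\end{Lemma}

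\begin{proof}
In both cases we construct a family $(\varphi_{\xi})$ for which $(\ast)$ fails. \\
1. Fix $\varphi \colon K \to Y$ which does not extend to $L.$ By $\diamondsuit(E),$ there are morphisms $g_{\xi} \colon Q_{<\xi} \to Y,$ for $\xi \in E,$ such that every $g \colon Q \to Y$
extends one of them. Put $\varphi_{\xi}=\varphi+g_{\xi} \cdot \tau_{\xi}.$ If $g$ extends $g_{\xi},$ then $\varphi_{\xi}-g \cdot \tau_{\xi}=\varphi.$ \\
2. Write $Y$ as the union of a chain $(Y_{\beta})_{\beta<\lambda}$ of submodules of cardinality $<\kappa.$ For $\xi \in E,$ there are fewer than $\kappa$ morphisms
$h \colon Q_{<\xi} \to Y_{\xi}.$ So we can choose $\varphi_{\xi} \colon K \to Y$ whose class in $\Ext(N,Y)$ differs from the class of every $h \cdot \tau_{\xi}.$ Consider now any
$g \colon Q \to Y.$ Since $|Q_{\alpha}| \leq \theta<\lambda,$ each $g(Q_{\alpha})$ is contained in some $Y_{\beta}.$ Thus $g(Q_{<\xi}) \subseteq Y_{\xi}$ for all $\xi$ in a club, and for such a
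$\xi \in E$ the map $\varphi_{\xi}-g \cdot \tau_{\xi}$ does not extend to $L.$
\end{proof}

\begin{Proposition}\label{PropGrowth}
Let $(\cA,\cB)$ be a cotorsion pair such that $N[\eta] \in \cA$ and $N \notin \cA.$ It is expansive at $\kappa$ in each of the following cases:
\begin{enumerate}
\item $\diamondsuit(E)$ holds and $\theta \leq \kappa \leq \lambda,$
\item $\kappa>\lambda$ is a strong limit cardinal of cofinality $\lambda.$
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $0 \to P \to B \to A \to 0$ be a special preenvelope of $P=D^{(\kappa)}.$ The module $K$ is free and non-zero, of rank at most $\kappa,$ so that $P \simeq K^{(\kappa)}.$ Let
$\iota_{\gamma} \colon K \to P,$ for $\gamma<\kappa,$ be the injections. We claim that they have distinct classes in $\Ext(N,B).$ Otherwise, for some $\gamma \neq \gamma',$ the split
monomorphism $\iota=\iota_{\gamma}-\iota_{\gamma'} \colon K \to P$ extends to a map $L \to B.$ Any morphism $K \to Y,$ with $Y \in \cB,$ factors through $\iota,$ and the resulting
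map $P \to Y$ extends to $B.$ So the morphism extends to $L.$ This means that $N \in \cA,$ which is false.

We have shown that $|\Ext(N,B)| \geq \kappa.$ If $\dim_k B \leq \kappa,$ then $|B| \leq \kappa$ and Lemma \ref{LemmaNonzero} gives $\Ext(N[\eta],B) \neq 0.$ This contradicts $B \in \cB.$
\end{proof}

\section{Existence of expansive cotorsion pairs}\label{SecExist}

Throughout this section we assume (U). Proposition \ref{PropGrowth} calls for a proper class of generators. To keep completeness, we make the large generators orthogonal to
all small modules, and we distribute them among five pairs in such a way that each pair has arbitrarily high gaps in the sizes of its generators. Put $T=D^{(\omega_1)}.$

\begin{Lemma}\label{LemmaBase}
For every infinite regular $\theta,$ there is a $\theta$-telescope $N_{\theta}$ such that $\Ext(N_{\theta},T) \neq 0.$
\end{Lemma}

\begin{proof}
Let $N_{\omega}$ be as in Example \ref{ExTele}, and put $N_{\omega_1}=N_{\omega}[\eta]$ for an $\omega$-ladder system $\eta$ on $\omega_1.$ By Lemma \ref{LemmaStep}.3, applied with
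$\cA$ the class of free modules, $N_{\omega_1}$ is not free. In these two cases the inclusion $K \subseteq L$ does not split and $K$ is isomorphic to a direct summand of $T,$ so that
$\Ext(N_{\theta},T) \neq 0.$ Any other $\theta$ is the successor of an uncountable $\nu.$ Choose $\theta' \in \{\omega,\omega_1\}$ different from $\cf(\nu),$ and put
$N_{\theta}=N_{\theta'}[\eta]$ for a $\theta'$-ladder system $\eta$ on $\theta.$ We conclude by \ref{TextDiamond} and Lemma \ref{LemmaNonzero}.1.
\end{proof}

\begin{Notation}\label{NotUV}{\rm
Put $\theta_0=\omega,$ and $\theta_{\alpha}=\delta_{\alpha}^+$ for $\alpha \geq 1.$
\begin{enumerate}
\item[-] $U_0$ is the $\omega$-telescope of Example \ref{ExTele}.
\item[-] For $\alpha \geq 1,$ $U_{\alpha}$ stands for any $\theta_{\alpha}$-telescope $N[\eta],$ where $N$ is a $\cf(\delta_{\alpha})$-telescope with $\Ext(N,T) \neq 0$ and $\eta$ is a ladder
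system on $\delta_{\alpha}^+$ as in \ref{DefU}.3.
\item[-] For $\alpha \geq 0$ and $\theta_{\alpha}<\lambda<\delta_{\alpha+1},$ $V_{\alpha,\lambda}$ stands for any $U_{\alpha}[\eta],$ where $\eta$ is a $\theta_{\alpha}$-ladder system on the
(regular) cardinal $\lambda.$
\end{enumerate}
Such modules exist by (U) and Lemma \ref{LemmaBase}. Since $\delta_{\alpha}$ is a singular strong limit for $\alpha \geq 1,$ Lemma \ref{LemmaStep}.2 gives
\begin{equation}\label{EqSmall}
\Ext(U_{\alpha},Y)=0=\Ext(V_{\alpha,\lambda},Y) \;\;\mbox{ if } \alpha \geq 1 \mbox{ and } |Y|<\delta_{\alpha}.
\end{equation}
We consider the following five classes, in which all the possible choices are included, so that no global choice is involved:
$$\cG_1=\{U_0\}, \;\;\;\; \cG_2=\{V_{0,\lambda}\}, \;\;\;\; \cG_3=\{U_{\alpha} \mid \alpha \geq 1\},$$
$$\cG_4=\{V_{\alpha,\lambda} \mid \alpha \mbox{ odd}\}, \;\;\;\; \cG_5=\{V_{\alpha,\lambda} \mid \alpha \geq 2 \mbox{ even}\}.$$
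Limit ordinals count as even. Let $(\cA_m,\cB_m)$ be the cotorsion pair generated by $\cG_m.$
}\end{Notation}

\begin{Lemma}\label{LemmaFive}
Let $1 \leq m \leq 5.$
\begin{enumerate}
\item The pair $(\cA_m,\cB_m)$ is complete, and every module in $\cA_m$ is filtered by submodules of members of $\cG_m \cup \{D\}.$
\item If $m \geq 3$ and $\Ext(N,T) \neq 0,$ then $N \notin \cA_m.$
\item If $\cG_m$ contains the modules $V_{\alpha,\lambda},$ then no $U_{\alpha}$ is in $\cA_m.$
\end{enumerate}
\end{Lemma}

\begin{proof}
1. We show that every $X$ embeds into some $B \in \cB_m$ with $B/X$ filtered by $\cG_m.$ For $m \leq 2$ the class $\cG_m$ is a set up to isomorphism, and this is \ref{TextFacts}.4. For
$m \geq 3,$ choose $\alpha \geq 1$ with $|X| \leq \delta_{\alpha},$ odd if $m=4$ and even if $m=5.$ Apply \ref{TextFacts}.4 to the members of $\cG_m$ of index at most $\alpha.$ We can take
$\sigma=\delta_{\alpha}^+$ if $m=3,$ and $\sigma=\delta_{\alpha+1}$ otherwise. So $|B|<\delta_{\alpha+1}$ in the first case and $|B|<\delta_{\alpha+2}$ in the second. The remaining members of
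$\cG_m$ have index at least $\alpha+1$ and $\alpha+2$ respectively, and (\ref{EqSmall}) gives $B \in \cB_m.$

Completeness follows from \ref{TextFacts}.1. Let now $A=P/X$ be in $\cA_m,$ with $P$ free, and let $A'$ be the pushout of $X \to P$ and $X \to B.$ Then $A'$ is filtered by
$\cG_m \cup \{D\},$ and the sequence $0 \to B \to A' \to A \to 0$ splits. So $A$ embeds into $A',$ and we intersect the filtration with $A.$ \\
2. By (\ref{EqSmall}), $T \in \cB_m.$ \\
3. Suppose that $U_{\alpha} \in \cA_m$ and take a filtration as in point 1. Its factors have cardinality at most $\theta_{\alpha}.$ By Lemma \ref{LemmaStep}.1, a factor which embeds into
some $V_{\beta,\lambda}$ with $\beta \geq \alpha$ is free. For $m=2$ this makes $U_0$ free, which is false. For $m=4,5,$ a non-free factor embeds into some $V_{\beta,\lambda} \in \cG_m$ with
$\beta<\alpha,$ so it has cardinality $<\delta_{\alpha}.$ After refining the free factors into copies of $D,$ the module $U_{\alpha}=N[\eta]$ is filtered by modules in $\cA_m$ of cardinality
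$<\theta_{\alpha}.$ By Lemma \ref{LemmaStep}.3 we get $N \in \cA_m,$ against point 2.
\end{proof}

\begin{Proposition}\label{PropExp}
Assume {\rm (U)}. There is an expansive complete cotorsion pair over $\Lambda=k[x]^5.$
\end{Proposition}

\begin{proof}
Take the product of the five complete pairs $(\cA_m,\cB_m).$ It is enough to show that, for every $\kappa \geq 1,$ one of them is expansive at $\kappa.$ \\
1) Let $\kappa$ be finite or of countable cofinality, and let $0 \to P \to B \to A \to 0$ be a special preenvelope of $P=D^{(\kappa)}$ for the first pair. A module $Y$ is in $\cB_1$ exactly
when every system $b_n-xb_{n+1}=y_n,$ with $y_n \in Y,$ has a solution in $Y.$ So the $x$-adic completion $\widehat{P}$ is in $\cB_1,$ and $P \to \widehat{P}$ extends to
$h \colon B \to \widehat{P}.$ Given elements $y_n \in P,$ a solution $(b_n)$ in $B$ satisfies $h(b_0)=\sum_n x^ny_n.$ Hence $h$ is surjective, and
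$|B| \geq \max(\kappa,2)^{\aleph_0}>\max(\kappa,\aleph_0).$ As $k$ is countable, $\dim_k B>\kappa.$ \\
2) Let $\kappa$ be regular and uncountable. There is $\alpha$ such that $\theta_{\alpha} \leq \kappa<\delta_{\alpha+1}.$ Put $\lambda=\kappa^{++}.$ By Lemma \ref{LemmaFive}.3, some $\cA_m$
contains $V_{\alpha,\lambda}=U_{\alpha}[\eta]$ and does not contain $U_{\alpha}.$ Since $\theta_{\alpha} \neq \kappa^+,$ diamond holds on the stationary set of $\eta$ by \ref{TextDiamond}.
Apply Proposition \ref{PropGrowth}.1. \\
3) Let $\kappa$ be singular of uncountable cofinality $\lambda.$ If $\lambda=\theta_{\alpha}$ for some $\alpha \geq 1,$ then $\cA_3$ contains $U_{\alpha}=N[\eta]$ and, by Lemma
\ref{LemmaFive}.2, it does not contain $N.$ Otherwise $\theta_{\alpha}<\lambda<\delta_{\alpha+1}$ for some $\alpha \geq 0,$ and some $\cA_m$ contains $V_{\alpha,\lambda}$ and not $U_{\alpha}.$
In both cases, apply Proposition \ref{PropGrowth}.2.
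\end{proof}

\begin{Corollary}\label{CorMain}
Let $k$ be a countable field and put $R=R(k[x]^5).$ This is a finitely generated right noetherian $k$-algebra of right global dimension at most two. If {\rm (U)} holds, there is a cotorsion
pair $(\cF,\cC)$ in $\Mod(R)$ such that:
\begin{enumerate}
\item $(\langle \cF \rangle,\langle \cC \rangle)$ is a complete ideal cotorsion pair,
\item $\cF$ is precovering and $\cC$ is preenveloping,
\item $\cF \cap \cC=\{0\},$ and $(\cF,\cC)$ is not complete.
\end{enumerate}
\end{Corollary}

\begin{proof}
Use Propositions \ref{PropExp} and \ref{PropGlue}, together with \ref{TextQuestion} and Remark \ref{RemRing}.
\end{proof}

\section{Consistency of the principle (U)}\label{SecForcing}

Uniformization at the successor of one singular cardinal was forced by Shelah \cite{Sh84,Sh03}. Eklof and Shelah \cite{ES91} obtained it simultaneously for the singular cardinals of
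countable cofinality. We need all cofinalities together, so we give a proof. The method, and in particular the tree of conditions in Lemma \ref{LemmaStat}, is Shelah's.

\begin{Text}\label{TextPoset}{\rm
Assume GCH. Fix a singular cardinal $\delta$ and put $\theta=\cf(\delta)$ and $\lambda=\delta^+.$ A {\it stem} of height $\beta<\lambda$ consists of a set $E \subseteq \beta+1$ and ladders
$(\eta_{\xi})_{\xi \in E}$ as in Lemma \ref{LemmaTails}. Stems are ordered by end-extension. We define posets $\bP_{\gamma},$ for $\gamma \leq \lambda^+,$ by recursion. They depend on the
choice, for each $i<\lambda^+,$ of a cardinal $0<\rho_i<\delta$ and of a $\bP_i$-name $\dot{c}_i$ for a function $\lambda \to \rho_i.$

A condition $p \in \bP_{\gamma}$ is given by a stem $(E,\eta),$ whose height is denoted by $\hgt(p),$ and by functions $p(i) \colon \beta_i \to \rho_i$ for $i<\gamma,$ where $\beta_i \leq \hgt(p)$
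is an ordinal. We write $p \res i$ for the stem together with the coordinates below $i,$ and we require that
\begin{enumerate}
\item[1)] the {\it support} $\{i \mid p(i) \neq \emptyset\}$ has cardinality at most $\delta,$
\item[2)] for each $i<\gamma,$ $p \res i$ is in $\bP_i$ and forces that, for all $\xi \in E$ with $\xi \leq \beta_i,$ the function $p(i)$ has value $\dot{c}_i(\xi)$ on a tail of $\eta_{\xi}.$
\end{enumerate}
We put $q \leq p$ if the stem and all the coordinates of $q$ extend those of $p.$ If $q \in \bP_i$ and $q \leq p \res i,$ we get a condition $q \wedge p \leq p$ by replacing $p \res i$ with $q.$ So
$\bP_i$ is a complete suborder of $\bP_{\gamma},$ the missing coordinates being empty.
}\end{Text}

\begin{Definition}\label{DefTidy}{\rm
We use the following terminology.
\begin{enumerate}
\item A condition $p$ is {\it flat} if every non-empty $p(i)$ has domain $\hgt(p).$
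\item The {\it union} of a decreasing sequence of limit length, with strictly increasing heights, is formed componentwise. Its height is the supremum of the heights, and this supremum is
not put into $E.$
\item A decreasing sequence of conditions $(p_j)$ is {\it tidy} if the heights increase strictly, each term of limit index is the union of the previous ones, and $p_{j+1}(i)$ has domain
$\hgt(p_{j+1})$ whenever it differs from $p_j(i).$ (For flat conditions, the last requirement is automatic.)
\end{enumerate}
}\end{Definition}

\begin{Lemma}\label{LemmaFlat}
Let $\gamma \leq \lambda^+.$
\begin{enumerate}
\item The union of a tidy sequence in $\bP_{\gamma}$ of limit length $<\lambda$ is a condition.
\item Let $p \in \bP_{\gamma},$ let $\alpha<\lambda,$ and let $w \in \prod_{i \in a}\rho_i,$ where $a \subseteq \gamma$ and $|a| \leq \delta.$ There is a flat $q \leq p,$ of height greater than $\alpha$ and
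$\hgt(p),$ such that $q(i)(\alpha)=w(i)$ for all $i \in a$ with $\alpha \notin \dom\,p(i).$
\item $\bP_{\gamma}$ is ${<}\lambda$-strategically closed. In particular, it adds no $\delta$-sequences of ordinals.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $p$ be the union and let $\beta$ be its height. If $\cf(\beta)>\omega,$ the heights of the terms of limit index form a club in $\beta$ which misses $E.$ So we have a stem. Each $p(i)$ either is
equal to some $p_j(i)$ or has domain $\beta \notin E.$ In both cases, every $\xi \in E$ with $\xi \leq \dom\,p(i)$ is taken care of by some $p_j.$ It follows by induction on $i$ that $p \res i$ is a
condition. \\
2 and 3. Point 3 follows from points 1 and 2: the player who moves at even stages plays flat conditions of increasing heights, and takes their union at limit stages. We prove point 2 by
induction on $\gamma.$ For $\gamma=0,$ raise the height without adding ladders.

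Consider $p \in \bP_{\gamma+1}.$ Let $q_0 \leq p \res \gamma$ be given by the induction hypothesis. Using points 2 and 3 for $\bP_{\gamma},$ choose flat conditions $q_0 \geq q_1 \geq \ldots$ of
heights $\beta_0<\beta_1<\ldots$ such that $q_{n+1}$ decides $\dot{c}_{\gamma} \res (\beta_n+1).$ We construct functions $p(\gamma) \subseteq f_0 \subseteq f_1 \subseteq \ldots,$ with
$\dom\,f_n=\beta_n,$ such that $q_{n+1}$ followed by $f_n$ is a condition. If the previous function has domain $\beta,$ then by Lemma \ref{LemmaTails} the ladders with $\beta<\xi \leq \beta_n$
have pairwise disjoint tails, which we take above $\beta$ and not containing $\alpha.$ On these tails we use the values decided by $q_{n+1}.$ At $\alpha$ we use $w(\gamma),$ if this is
required, and at the other new points we use $0.$ The union of the $q_n,$ followed by $\bigcup_n f_n,$ is the desired condition.

Let $\gamma$ be a limit. If $\cf(\gamma)>\delta,$ then $a$ and the support of $p$ are bounded in $\gamma,$ and the induction hypothesis applies. Otherwise, take a continuous increasing
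sequence $(\gamma_j)_{j<\cf(\gamma)}$ cofinal in $\gamma,$ with $\gamma_0=0.$ Build a tidy sequence of flat conditions $q_j \leq p \res \gamma_j$ in $\bP_{\gamma_j},$ where $q_{j+1}$ is obtained by
applying the induction hypothesis to $q_j \wedge (p \res \gamma_{j+1}).$ Its union is the desired condition.
\end{proof}

\begin{Lemma}\label{LemmaStat}
The poset $\bP=\bP_{\lambda^+}$ forces that the union $\dot{E}$ of the sets $E$ in the generic stems is stationary in $\lambda.$
\end{Lemma}

\begin{proof}
Let $p$ force that $\dot{C}$ is a club. We want to add a ladder at a point of $\dot{C}.$ Its colours cannot be known in advance, so we prepare for all of them. Put
$W=\prod_{i<\lambda^+}\rho_i.$ For $a \subseteq \lambda^+,$ call a family of conditions $(p_w)_{w \in W}$ {\it $a$-coherent} if, for every $i \leq \lambda^+,$ the restriction $p_w \res i$ depends only on
$w \res (a \cap i).$ In particular, all the $p_w$ have the same stem.

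Given such a family, an element $w_0 \in W$ and a flat $q \leq p_{w_0}$ of greater height, a {\it step} consists in replacing each $p_w$ by $(q \res i_w) \wedge p_w.$ Here $i_w$ is the least element
of $a$ at which $w$ and $w_0$ differ, and $i_w=\lambda^+$ if there is none. This is legitimate because $p_w \res i_w=p_{w_0} \res i_w,$ and the new family is again $a$-coherent. If we perform
fewer than $\lambda$ steps, enlarging $a$ at will and taking unions at limits, then for each $w$ we get a tidy sequence. So the process can go on by Lemma \ref{LemmaFlat}.1.

We start from $p_w=p$ and proceed in rounds indexed by $j<\theta.$ At the beginning of round $j,$ let $\alpha_j$ be the common height and let $b_j$ be the union of all the supports used so
far. Each round will have fewer than $\delta$ steps, so that $|b_j| \leq \delta.$ Write $b_j$ as an increasing union of sets $b_{j,l},$ for $l<\theta,$ with $|b_{j,l}|<\delta$ and
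$\sup\{\rho_i \mid i \in b_{j,l}\}<\delta.$ Put $a_j=\bigcup_{j' \leq j}b_{j',j}.$ The sets $a_j$ increase with $j$ and, $\delta$ being a strong limit of cofinality $\theta,$ the product
$\prod_{i \in a_j}\rho_i$ has cardinality $<\delta.$

Round $j$ consists of one step, relative to $a_j,$ for each element of this product. We extend that element to some $w_0 \in W,$ and we choose $q$ in such a way that
\begin{enumerate}
\item[-] $q(i)(\alpha_j)=w_0(i)$ for all $i \in a_j,$
\item[-] $q$ forces some ordinal between $\alpha_j$ and $\hgt(q)$ into $\dot{C}.$
\end{enumerate}
Lemma \ref{LemmaFlat}.2 allows this, because the following holds throughout the round: if $i \in a_j$ and $\alpha_j \in \dom\,p_w(i),$ then $p_w(i)(\alpha_j)=w(i).$ Indeed, it is vacuous at
the beginning, and a step changes $p_w(i),$ for $i \in a_j,$ only when $w(i)=w_0(i).$

Let $r_w$ be the union of the whole sequence attached to $w,$ and put $\xi=\sup_j \alpha_j$ and $a=\bigcup_j a_j.$ The family $(r_w)$ is $a$-coherent, and $r_w(i)$ is empty for $i \notin a.$ For
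$i \in a,$ the function $r_w(i)$ has domain $\xi$ and takes the value $w(i)$ at $\alpha_j$ for all large $j.$ Modify the common stem of the $r_w$ by putting $\xi$ into $E,$ with ladder
$(\alpha_j)_{j<\theta}.$ The result is a stem $s$ which extends all the stems met during the rounds.

Finally we choose $w(i),$ for $i \in a$ in increasing order. At the same time we build a tidy sequence of flat conditions, starting from $s.$ When we reach $i,$ we have a condition in $\bP_i$
whose stem extends $s$ and whose coordinates extend $r_w(i')$ for all $i'<i.$ (By coherence, these depend only on the values of $w$ already chosen.) Extend it in $\bP_i$ to a condition $q'$
which decides $\dot{c}_i(\xi),$ and let $w(i)$ be the decided value. Then $q'$ followed by $r_w(i)$ is a condition. Indeed, requirement \ref{TextPoset}.2 holds at $\xi$ by the choice of $w(i),$
and it holds below $\xi$ because $q'$ extends $p_w \res i$ for every term $p_w$ of the sequence attached to $w.$ Pass to a flat extension of greater height in $\bP_{i+1},$ and take unions at
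limits.

Since $|a| \leq \delta,$ we end with a condition which extends $s$ and every term of the sequence attached to $w.$ It forces that $\dot{C}$ is unbounded in $\xi,$ and hence that
$\xi \in \dot{C} \cap \dot{E}.$
\end{proof}

\begin{Corollary}\label{CorOneStep}
For a suitable choice of the names $\dot{c}_i,$ the poset $\bP$ preserves cofinalities and GCH, and it forces statement \ref{DefU}.3 for $\delta.$
\end{Corollary}

\begin{proof}
We have $|\bP| \leq \lambda^+$ and $\lambda^{\delta}=\lambda.$ By the $\Delta$-system lemma, among $\lambda^+$ conditions there are two which have the same stem and agree on the intersection
of their supports. Joining their coordinates gives a common extension, so $\bP$ has the $\lambda^+$-chain condition. Together with Lemma \ref{LemmaFlat}.3, this gives the preservation of
cofinalities and of GCH. It also shows that every function $\lambda \to \rho$ in the extension, with $\rho<\delta,$ has a nice $\bP_i$-name for some $i<\lambda^+,$ and that there are only $\lambda^+$
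such names. By the usual bookkeeping, we arrange that each of these functions is named by some $\dot{c}_i.$ The generic stems give a $\theta$-ladder system on $\lambda$ by Lemma
\ref{LemmaStat}. The generic function at coordinate $i$ is total by Lemma \ref{LemmaFlat}.2, and it uniformizes $\dot{c}_i.$
\end{proof}

\begin{Proposition}\label{PropCon}
If {\rm ZFC} is consistent, so is {\rm ZFC + (U)}.
\end{Proposition}

\begin{proof}
Start from a model of $V=L$ without inaccessible cardinals. Let $\bS_{\alpha}$ be the iteration of length $\alpha,$ with inverse limits at all limit stages, which at stage $\beta \geq 1$ uses the poset
of Corollary \ref{CorOneStep} for $\delta_{\beta}.$ Such iterations preserve strategic closure \cite[Section 7]{Cu}. So the stages from $\beta$ on add no $\delta_{\beta}$-sequences of ordinals.
Counting names, $\bS_{\alpha}$ has a dense subset of cardinality $<\delta_{\alpha}$ if $\alpha$ is a successor, and of cardinality at most $\delta_{\alpha}^+$ if $\alpha$ is a limit.

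We check by induction that $\bS_{\alpha}$ preserves cofinalities and GCH. The successor case is Corollary \ref{CorOneStep}. Let $\alpha$ be a limit and put $\delta=\delta_{\alpha},$ a singular cardinal.
Every sequence of ordinals of length $<\delta$ appears at some stage before $\alpha.$ This gives the preservation of cofinalities and of GCH below $\delta.$ It shows that $\delta^+$ remains regular,
since otherwise its new cofinality would be $<\delta.$ It also shows that $2^{\delta}=\delta^{\cf(\delta)}$ is still $\delta^+.$ The remaining cardinals are covered by the bound on the size of $\bS_{\alpha}.$

The direct limit of all the $\bS_{\alpha}$ is a class iteration with increasingly closed tails, so it preserves ZFC (see \cite[Chapter 2]{Fr}). Every set of ordinals in the extension appears at some
stage. Hence cofinalities are preserved and \ref{DefU}.1 holds. Statement \ref{DefU}.3 for $\delta_{\beta}$ is forced at stage $\beta,$ and it persists because the later stages add no subsets of
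$\delta_{\beta}^+.$ Finally, $\square_{\nu}$ holds in $L$ for every uncountable $\nu$ \cite{Je}, and it persists because cardinals are preserved. Under $\square_{\nu},$ every stationary subset of $\nu^+$
has a stationary subset which reflects at no smaller ordinal (see \cite{CFM}). This gives \ref{DefU}.2, the case $\lambda=\omega_1$ being trivial.
\end{proof}

\section{Some positive answers}\label{SecPositive}

The two results of this section mark the limits of Corollary \ref{CorMain}. The first one shows that the global dimension cannot be lowered.

\begin{Proposition}\label{PropHered}
If $R$ is right hereditary, every ideally complete cotorsion pair $(\cF,\cC)$ in $\Mod(R)$ is complete.
\end{Proposition}

\begin{proof}
A special $\langle \cC \rangle$-preenvelope of $X$ is the pullback of a short exact sequence along a morphism which factors through some $F \in \cF.$ Pulling back only as far as $F,$ we get
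an exact sequence $0 \to X \to G \to F \to 0$ in which $X \to G$ factors through some $C \in \cC.$ Let $C'$ be the image of $C$ in $G.$ Since $R$ is hereditary, $\cC$ is closed under quotients
and $\cF$ under submodules. So $C' \in \cC$ and $C'/X \in \cF,$ and \ref{TextFacts}.1 applies.
\end{proof}

\begin{Text}\label{TextWoodin}{\rm
We use Woodin cardinals in the following form (see \cite[26.14]{Ka}). A Woodin cardinal $\mu$ is inaccessible and, for every $A \subseteq V_{\mu},$ there are stationarily many $\kappa<\mu$ with this
property: for each $\beta<\mu,$ there is an elementary embedding $j \colon V \to M$ with critical point $\kappa$ such that $j(\kappa)>\beta,$ $V_{\beta} \subseteq M$ and
$j(A) \cap V_{\beta}=A \cap V_{\beta}.$ The link between this kind of hypothesis and the existence of reflections in categories is due to Wilson \cite{Wi}.
}\end{Text}

\begin{Proposition}\label{PropWoodin}
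Let $\mu$ be a Woodin cardinal. The following holds in the model $V_{\mu}$ of {\rm ZFC}, with arbitrary subsets of $V_{\mu}$ as classes: for any ring $R,$ a cotorsion pair $(\cF,\cC)$ in $\Mod(R)$
with $\cC$ preenveloping is complete. In particular, every ideally complete cotorsion pair is complete.
\end{Proposition}

\begin{proof}
For a module $X,$ push out a projective presentation $0 \to \Omega \to P \to X \to 0$ along a $\cC$-preenvelope of $\Omega.$ We get an epimorphism $X^+ \to X,$ with kernel in $\cC,$ such that
$\Ext(X,C) \to \Ext(X^+,C)$ is zero for all $C \in \cC.$ Define an inverse system $(X_{\alpha},\pi_{\alpha,\alpha'})_{\alpha' \leq \alpha<\mu}$ by putting $X_0=X$ and $X_{\alpha+1}=X_{\alpha}^+,$ and by
taking limits at limit ordinals. Each $\pi_{\alpha,0} \colon X_{\alpha} \to X$ is surjective, and its kernel is in $\cC$ by \ref{TextFacts}.3. By \ref{TextFacts}.1, it is enough to find $\kappa$ with
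$X_{\kappa} \in \cF.$

Let $A \subseteq V_{\mu}$ be the graph of the system. Choose $\kappa$ as in \ref{TextWoodin}, such that $R$ and all the $X_{\alpha}$ with $\alpha<\kappa$ are in $V_{\kappa}.$ Choose $j$ for some $\beta$ so large
that the system $j(A)$ agrees with $A$ up to the index $\kappa+1.$ The term of index $j(\kappa)$ in $j(A)$ is $j(X_{\kappa}).$ Writing $\pi^*$ for the maps of $j(A),$ we can therefore define
$$s \colon X_{\kappa} \to X_{\kappa+1}, \;\;\; s(z)=\pi^*_{j(\kappa),\kappa+1}(j(z)).$$
The embedding $j$ fixes $V_{\kappa}$ pointwise. So $s$ is $R$-linear and, for every $\alpha<\kappa,$
$$\pi_{\kappa+1,\alpha}(s(z))=\pi^*_{j(\kappa),\alpha}(j(z))=j(\pi_{\kappa,\alpha}(z))=\pi_{\kappa,\alpha}(z).$$
Since $X_{\kappa}$ is the limit of the previous terms, $s$ is a section of $X_{\kappa+1} \to X_{\kappa}.$ For $C \in \cC,$ the zero map $\Ext(X_{\kappa},C) \to \Ext(X_{\kappa+1},C)$ is then injective, and we
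conclude that $X_{\kappa} \in \cF.$
\end{proof}

\section{The overall picture}\label{SecPicture}

\begin{Text}\label{TextPicture}{\rm
We have met three conditions on a cotorsion pair in $\Mod(R).$ In the diagram below, the straight arrows hold in ZFC and the curved one holds in the model of Proposition \ref{PropWoodin}.
$$\xymatrix{\mbox{complete} \ar[r] & \mbox{ideally complete} \ar[r] & \mbox{precovering and preenveloping} \ar@/^2pc/[ll]}$$
The first arrow is Theorem 28 in \cite{FGHT}, and the second one is \ref{TextQuestion}. The first arrow can be reversed over hereditary rings (Proposition \ref{PropHered}). It cannot be reversed
for finitely generated modules over a noetherian algebra (Corollary \ref{CorFinite}), nor for all modules under (U) (Corollary \ref{CorMain}).
}\end{Text}

\begin{Corollary}\label{CorIndep}
Let $R=R(\mathbb{Q}[x]^5),$ and consider the following statements about cotorsion pairs in $\Mod(R) \colon$
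\begin{enumerate}
\item[(a)] every ideally complete cotorsion pair is complete,
\item[(b)] every cotorsion pair with precovering left class and preenveloping right class is complete.
\end{enumerate}
If {\rm ZFC} is consistent, there is a model of {\rm ZFC + GCH} in which both statements fail. If {\rm ZFC} with a Woodin cardinal is consistent, there is a model of {\rm ZFC} in which both
statements hold, for this ring and for every other one.
\end{Corollary}

\begin{proof}
The first assertion follows from Corollary \ref{CorMain} and Proposition \ref{PropCon}. The second one follows from Proposition \ref{PropWoodin}.
\end{proof}

\end{document}
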